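\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{Sharp discrete $p$-Hardy inequalities on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{39A12, 26D15, 47B39}
\keywords{Discrete Hardy inequality, lattice $p$-Laplacian, sharp constant, Hardy weight, transition exponent}

\begin{abstract}
Let $1/p+1/q=1$. For finitely supported $u:\Z^d\to\C$ with $u(0)=0$, we prove
\[
\sum_{x\in\Z^d}\sum_{j=1}^d|u(x+e_j)-u(x)|^p
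\geq
\Bigl|\frac{d-p}{p}\Bigr|^p\sum_{x\neq0}\frac{|u(x)|^p}{|x|_q^p}
\]
for all $p\geq2$ when $d\leq4$, and for all $p\geq d-1$ when $d\geq5$. The constant is best possible. As $d\to\infty$, we locate the transition between failure and validity of the inequality at $p=d-(\log4+o(1))\,d/\log d$. We also show that it fails for $d=8$, $p=3$, although it is known to hold for $d=8$, $p=2$. The proofs use an average over lattice paths that follow Euclidean rays, and a nonlinear edge inequality with an explicit vertex weight.
\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<\infty$ and $q=p/(p-1)$, and let $|x|_q$ be the $\ell^q$ norm on $\R^d$. The anisotropic Hardy inequality reads
\begin{equation}
\int_{\R^d}\sum_{j=1}^d|\partial_jf|^p\dd x
\geq
C_{d,p}\int_{\R^d}\frac{|f|^p}{|x|_q^p}\dd x,
\qquad
C_{d,p}=\Bigl|\frac{d-p}{p}\Bigr|^p,
\label{eq:continuous}
\end{equation}
where $f\in C_c^\infty(\R^d\setminus\{0\})$. The constant cannot be increased; see \cite[Theorem~1.1]{MST}. The norm in the weight is dual to the norm applied to the gradient, and for $p=2$ both are Euclidean.

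We ask when \eqref{eq:continuous} holds on the lattice with the same constant. For a finitely supported $u:\Z^d\to\C$, put
\[
\E(u)=\sum_{x\in\Z^d}\sum_{j=1}^d|u(x+e_j)-u(x)|^p,
\qquad
\HH(u)=\sum_{x\neq0}\frac{|u(x)|^p}{|x|_q^p},
\]
where $e_1,\dots,e_d$ is the standard basis. Write $\mathcal D_0(\Z^d)$ for the finitely supported functions vanishing at the origin, and let
\[
\lambda_{d,p}=\inf_{0\neq u\in\mathcal D_0(\Z^d)}\frac{\E(u)}{\HH(u)}.
\]
One always has $\lambda_{d,p}\leq C_{d,p}$, so the problem is to decide when equality holds.

In dimension one, equality for every $p$ is the classical theorem of Hardy and Landau \cite[Theorem~326]{HLP}. Fischer, Keller and Pogorzelski improved the weight pointwise \cite{FKP}. In higher dimensions, Dyda proved inequalities with power weights for general $p$, with explicit but nonoptimal constants \cite{Dyda}. Optimal Hardy weights on graphs were constructed by Keller, Pinchover and Pogorzelski for $p=2$ \cite{KPP} and by Fischer for general $p$ \cite{Fischer}. Those constructions do not identify the best multiple of a prescribed power weight.

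For $p=2$ the problem was settled recently. Gupta had shown that $\lambda_{d,2}\asymp d$, so equality fails for large $d$ \cite{Gupta}. Alpay proved $\lambda_{3,2}=1/4$ \cite{Alpay3}. Lizama obtained this value independently, and also proved that $\lambda_{4,2}=1$ and that $\lambda_{d,2}<C_{d,2}$ for $d\geq9$ \cite{Lizama}. Alpay then treated $5\leq d\leq8$ \cite{AlpayLow}. Thus, for $d\geq3$,
\begin{equation}
\lambda_{d,2}=C_{d,2}\quad\Longleftrightarrow\quad d\leq8.
\label{eq:quadratic}
\end{equation}

The problem for $p$-energies is posed at the end of \cite{Alpay3}. To our knowledge, no nonzero value of $\lambda_{d,p}$ with $d\geq2$ and $p\neq2$ has been determined before. We extend the sharp inequalities on $\Z^3$ and $\Z^4$ to every $p\geq2$, and find the sharp constant on a half-line of exponents in every dimension. For large $d$ we decide the question for all $p$ outside a window of length $o(d/\log d)$.

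\section{Main results}

Throughout, $d\geq2$ and
\[
\kappa=\frac{|d-p|}{p},\qquad n(x)=\sum_{j=1}^d|x_j|^q.
\]
Then $C_{d,p}=\kappa^p$ and $|x|_q^p=n(x)^{p-1}$. We often use the identity $(p-1)(q-1)=1$.

\begin{theorem}[Sharp $p$-Hardy inequality]
\label{thm:main}
Let $p\geq2$, and suppose that $d\leq4$ or $p\geq d-1$. Then, for every $u\in\mathcal D_0(\Z^d)$,
\begin{equation}
\E(u)\geq\Bigl|\frac{d-p}{p}\Bigr|^p\sum_{x\neq0}\frac{|u(x)|^p}{|x|_q^p},
\label{eq:main}
\end{equation}
and $\lambda_{d,p}=C_{d,p}$. If $d=3$ and $2\leq p<3$, the condition $u(0)=0$ can be omitted.
\end{theorem}

The cases $(d,p)=(3,2)$ and $(4,2)$ are the sharp inequalities of \cite{Alpay3,Lizama}. In high dimensions the range $p\geq d-1$ can be enlarged considerably, and the next theorem determines how far.

\begin{theorem}[The transition in high dimensions]
\label{thm:threshold}
For every $\varepsilon\in(0,1)$ there is $d_0$ such that, for all $d\geq d_0$,
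\begin{align}
\lambda_{d,p}&=C_{d,p}&&\text{if }\ p\geq d-(\log4-\varepsilon)\frac{d}{\log d},
\label{eq:threshold-equal}\\
\lambda_{d,p}&<C_{d,p}&&\text{if }\ 1<p\leq d-(\log4+\varepsilon)\frac{d}{\log d}.
\label{eq:threshold-strict}
\end{align}
\end{theorem}

For $p\geq2$, an explicit shift of the weight restores the continuous constant in every dimension.

\begin{theorem}[Shifted weight]
\label{thm:shifted}
If $2\leq p<d$, then every finitely supported $u:\Z^d\to\C$ satisfies
\[
\E(u)\geq C_{d,p}\sum_{x\in\Z^d}\frac{|u(x)|^p}{(|x|_q^q+2^{-q}d)^{p-1}},
\]
and the constant $C_{d,p}$ is best possible.
\end{theorem}

For $p=2$ this gives the Hardy weight $(d-2)^2/(4|x|^2+d)$ for all $d\geq3$.

Some lower bound on $p$ is needed in Theorem~\ref{thm:main}. Moreover, \eqref{eq:quadratic} does not extend to all $p\geq2$.

\begin{proposition}[Counterexamples]
\label{prop:counter}
For each $d\geq3$ we have $\lambda_{d,p}<C_{d,p}$ when $p$ is close enough to $1$. Also, $\lambda_{8,3}<C_{8,3}$.
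\end{proposition}

On $\Z^8$, therefore, \eqref{eq:main} holds for $p=2$ by \eqref{eq:quadratic}, fails for $p=3$, and holds again for $p\geq7$.

The lower bounds rest on two estimates. For $K\subset\Z^d$, let $\E(u;K)$ be the part of $\E(u)$ coming from edges with both endpoints in $K$. The letter $m$ always denotes an element of $\{\frac12,\frac32,\frac52,\dots\}$. The first estimate is a lattice substitute for polar coordinates.

\begin{proposition}[Ray estimate]
\label{prop:ray}
Let $M\in\{1,2,\dots,\infty\}$, $K=\{x\in\Z^d:|x|_\infty\leq M\}$ and $\beta>0$. Suppose that the numbers $b_m>0$ satisfy
\begin{equation}
\int_m^{M+1/2}\Bigl(\frac sm\Bigr)^{d-1}s^{-\beta(p-1)}\dd s\leq b_m^{p-1}
\qquad(m<M).
\label{eq:ray-condition}
\end{equation}
Put $\varphi(0)=0$ and $\varphi(k)=\bigl(\sum_{m<k}b_m\bigr)\int_{k-1/2}^{k+1/2}s^\beta\dd s$ for integers $1\leq k\leq M$. Then, for $u\in\mathcal D_0(\Z^d)$,
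\[
\E(u;K)\geq\sum_{x\in K\setminus\{0\}}\Bigl(\sum_{j=1}^d\varphi(|x_j|)\Bigr)^{1-p}|u(x)|^p.
\]
\end{proposition}

For the second estimate, orient every edge $e=(x,y)$ so that $|y|_1=|x|_1+1$. We call $e$ \emph{outgoing} at $x$ and \emph{incoming} at $y$. If $e$ has direction $j$, put $m_e=|x_j+y_j|/2$. At a vertex $x$, a coordinate with $|x_j|=k\geq1$ gives one outgoing edge with $m_e=k+\frac12$ and one incoming edge with $m_e=k-\frac12$. A zero coordinate gives two outgoing edges with $m_e=\frac12$.

We call $U\subset\Z^d$ an \emph{outer set} if every outgoing edge at a point of $U$ ends in $U$. For $p<d$, put
\[
\nu=(p-1)(q+\kappa)=d-\kappa.
\]

\begin{proposition}[Edge estimate]
\label{prop:edge}
Let $1<p<d$ and $N:\Z^d\to(0,\infty)$. Suppose that each edge $e=(x,y)$ carries numbers $\mu_e,G_e>0$ with
\begin{equation}
\mu_e^{q-1}\leq G_e,\qquad 0\leq N(y)-N(x)\leq qG_e.
\label{eq:edge-condition}
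\end{equation}
Define
\begin{equation}
W(x)=\frac{\kappa^{p-1}}{N(x)^{p-1}}\sum_{e\ni x}\mu_e\Bigl(\pm1-\frac{\nu G_e}{2N(x)}\Bigr),
\label{eq:W}
\end{equation}
with the sign $+$ for outgoing edges and $-$ for incoming edges. Then
\[
\E(u;U)\geq\sum_{x\in U}W(x)|u(x)|^p
\]
for every outer set $U$ and every finitely supported $u$. This remains true if the terms belonging to edges that enter $U$ from its complement are deleted from \eqref{eq:W}.
\end{proposition}

The idea of choosing coefficients edge by edge, without a global supersolution, comes from \cite{Alpay3}. Shifts of $|x|^2$ by a constant are used in \cite{Alpay3,Lizama}. What makes general $p$ tractable here is that \eqref{eq:W} is affine in $G_e$, with no error term. To evaluate it, put
\[
\theta(s)=\frac{|s+\frac12|^q+|s-\frac12|^q}{2}-s^q,
\qquad
\Theta(x)=\sum_{j=1}^d\theta(|x_j|).
\]

\begin{proposition}[An explicit weight]
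\label{prop:weight}
Let $2\leq p<d$ and $c>0$. The choice $N=n+c$, $\mu_e=m_e$, $G_e=m_e^{q-1}$ satisfies \eqref{eq:edge-condition}, and the associated weight is
\begin{equation}
W_c(x)=\frac{\kappa^p}{(n(x)+c)^{p-1}}
\Bigl(1+\frac\nu\kappa\cdot\frac{c-\Theta(x)}{n(x)+c}\Bigr).
\label{eq:Wc}
\end{equation}
Moreover, $\theta(0)=2^{-q}$, and $\theta(s)\leq(q-1)/4\leq2^{-q}$ for real $s\geq1$.
\end{proposition}

All our sharpness statements follow from the next proposition.

\begin{proposition}[Sharpness]
\label{prop:sharp}
For every $p>1$ there are nonzero $u_k\in\mathcal D_0(\Z^d)$, vanishing on $\{|x|_q\leq k\}$, such that $\E(u_k)/\HH(u_k)\to C_{d,p}$.
\end{proposition}

We prove Propositions~\ref{prop:ray}--\ref{prop:sharp} first. Theorems~\ref{thm:main} and~\ref{thm:shifted} follow in Section~\ref{sec:main}, Theorem~\ref{thm:threshold} in Section~\ref{sec:threshold}, and Proposition~\ref{prop:counter} in Section~\ref{sec:counter}.

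\section{Proof of Proposition~\ref{prop:ray}}

Tile $\Omega=(-M-\frac12,M+\frac12)^d$ by the unit cubes centered at the points of $K$. Write $[y]$ for the center of the cube containing $y$. Each face between two cubes has area one, lies in a hyperplane $\{\zeta_j=\pm m\}$, and corresponds to exactly one edge in $K$. For $\zeta$ in such a face, let $D(\zeta)$ be the absolute difference of $u$ along that edge.

For almost every $y\in\Omega$, the segment from $0$ to $y$ crosses one face at a time. The crossing points are $my/|y_j|$, where $1\leq j\leq d$ and $m<|y_j|$. Since $u(0)=0$,
\[
|u([y])|\leq\sum_{j=1}^d\sum_{m<|y_j|}D\bigl(my/|y_j|\bigr).
\]
Let $h(y)=\sum_j\sum_{m<|y_j|}b_m|y_j|^\beta$. If $[y]\neq0$, then $h(y)>0$, and H\"older's inequality gives
\begin{equation}
h(y)^{1-p}|u([y])|^p
\leq\sum_{j=1}^d\sum_{m<|y_j|}b_m^{1-p}|y_j|^{-\beta(p-1)}D\bigl(my/|y_j|\bigr)^p.
\label{eq:ray-holder}
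\end{equation}

We integrate this in $y$. Fix $j$, $m$ and the sign of $y_j$, and substitute $y=(s/m)\zeta$. Here $s=|y_j|\in(m,M+\frac12)$ and $\zeta\in\Omega\cap\{\zeta_j=\pm m\}$, and the volume element is $(s/m)^{d-1}\dd s\dd\zeta$. By \eqref{eq:ray-condition}, the integral of the corresponding term is at most $\int D(\zeta)^p\dd\zeta$. Summing over all the hyperplanes, we find that the right side of \eqref{eq:ray-holder} has integral at most $\E(u;K)$.

On the cube centered at $x\neq0$, the mean of $h$ is $\sum_j\varphi(|x_j|)$. By Jensen's inequality, the integral of $h^{1-p}$ over this cube is at least $(\sum_j\varphi(|x_j|))^{1-p}$. The proposition follows. \qed

\section{Proof of Propositions~\ref{prop:edge} and~\ref{prop:weight}}

The main step is an inequality on a single edge.

\begin{lemma}
\label{lem:two-point}
Let $1<p<d$. Suppose that $X,Y,\mu,G>0$ satisfy $\mu^{q-1}\leq G$ and $0\leq Y-X\leq qG$. Put
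\[
A=\frac{\kappa^{p-1}\mu}{X^{p-1}}\Bigl(1-\frac{\nu G}{2X}\Bigr),
\qquad
B=\frac{\kappa^{p-1}\mu}{Y^{p-1}}\Bigl(1+\frac{\nu G}{2Y}\Bigr).
\]
Then $|v-w|^p\geq A|v|^p-B|w|^p$ for all $v,w\in\C$.
\end{lemma}

\begin{proof}
We may assume $A>0$. Let $Q(s)=(1+\nu s/2)^{1-q}$ for $s>-2/\nu$. Its quadratic Taylor polynomial at zero is
\[
1-\tfrac12(q+\kappa)s+Q_2s^2,\qquad Q_2>0.
\]
Since $Q'''<0$, the function $Q$ lies above this polynomial for $s<0$ and below it for $s>0$. Hence
\begin{align*}
\kappa\mu^{q-1}\bigl(A^{1-q}-B^{1-q}\bigr)
&=XQ(-G/X)-YQ(G/Y)\\
&\geq X-Y+(q+\kappa)G+Q_2G^2\Bigl(\frac1X-\frac1Y\Bigr)
\geq\kappa G.
\end{align*}
It follows that $A^{1-q}\geq1+B^{1-q}$. Applying H\"older's inequality to $|v|\leq|v-w|+|w|$, we obtain
\[
|v|^p\leq(1+B^{1-q})^{p-1}\bigl(|v-w|^p+B|w|^p\bigr)
\leq A^{-1}\bigl(|v-w|^p+B|w|^p\bigr).\qedhere
\]
\end{proof}

The final H\"older step is the usual discrete Picone inequality; compare \cite[Lemma~2.6]{FS}.

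\begin{proof}[Proof of Proposition~\ref{prop:edge}]
Apply the lemma to every edge $(x,y)$ in $U$, with $X=N(x)$, $Y=N(y)$, $v=u(x)$ and $w=u(y)$, and add the results. The coefficient of $|u(x)|^p$ is \eqref{eq:W} without the terms of edges that enter $U$ from its complement. Those terms are negative, so both assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weight}]
Since $q\leq2$, the function $s^{q-1}$ is concave. This gives
\begin{equation}
(s+\tfrac12)^q-(s-\tfrac12)^q\leq qs^{q-1}\qquad(s\geq\tfrac12),
\label{eq:midpoint}
\end{equation}
and hence \eqref{eq:edge-condition}. At every vertex,
\[
\sum_{e\ni x}\pm m_e=d,\qquad\frac12\sum_{e\ni x}m_e^q=n(x)+\Theta(x).
\]
The sum in \eqref{eq:W} is therefore $d-\nu(n+\Theta)/N=\kappa+\nu(c-\Theta)/N$, which proves \eqref{eq:Wc}.

Concavity also gives $\theta'\leq0$ on $[1,\infty)$. As a function of $q$, the value $\theta(1)$ is convex, vanishes at $q=1$, and equals $1/4$ at $q=2$. Thus $\theta(s)\leq\theta(1)\leq(q-1)/4\leq2^{-q}$ for $s\geq1$.
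\end{proof}

\section{Proof of Proposition~\ref{prop:sharp}}

We sample continuous near-extremizers, as in \cite{Alpay3}. Fix a nonzero real $\phi\in C_c^\infty((0,1))$. For $L>0$, let
\[
f_L(y)=|y|_q^{(p-d)/p}\,\phi\bigl(L^{-1}\log|y|_q\bigr).
\]
This is a $C^1$ function with compact support in $\{|y|_q>1\}$. The gradient of $|y|_q$ has $\ell^p$ norm one. Integrating over the level sets of $|y|_q$, we get
\[
\frac{\int\sum_j|\partial_jf_L|^p\dd y}{\int|f_L|^p|y|_q^{-p}\dd y}
=\frac{\int_0^1\bigl|\frac{p-d}{p}\phi+\frac1L\phi'\bigr|^p\dd s}{\int_0^1|\phi|^p\dd s}
\longrightarrow C_{d,p}\qquad(L\to\infty).
\]
Now fix $L$ and put $u(x)=f_L(x/R)$. The difference quotients of $f_L$ converge uniformly to its partial derivatives. Hence the Riemann sums $R^{p-d}\E(u)$ and $R^{p-d}\HH(u)$ converge, as $R\to\infty$, to the two integrals on the left. It remains to take $L=k$ and then $R\geq k$ sufficiently large. \qed

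\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:shifted}}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:shifted}]
Apply Propositions~\ref{prop:edge} and~\ref{prop:weight} with $U=\Z^d$ and $c=2^{-q}d$, for which $\Theta\leq c$. The ratio of the shifted weight to $|x|_q^{-p}$ tends to one at infinity, so Proposition~\ref{prop:sharp} gives sharpness.
\end{proof}

For Theorem~\ref{thm:main}, Proposition~\ref{prop:sharp} leaves only \eqref{eq:main} to be proved. It is trivial when $p=d$. We divide the remaining exponents into four cases.

\subsection{The case $p>d$}

Here $0<\kappa<1$. Use Proposition~\ref{prop:ray} with
\[
M=\infty,\qquad\beta=q-\kappa,\qquad b_m=\kappa^{1-q}m^{\kappa-1}.
\]
Since $\beta(p-1)=d+\kappa$ and $(1-\kappa)(p-1)=d-1+\kappa$, both sides of \eqref{eq:ray-condition} equal $m^{1-d-\kappa}/\kappa$. It suffices to show that $\varphi(k)\leq\kappa^{-q}k^q$, that is,
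\begin{equation}
\Bigl(\kappa\sum_{m<k}m^{\kappa-1}\Bigr)\int_{k-1/2}^{k+1/2}s^\beta\dd s\leq k^q
\qquad(k\geq1).
\label{eq:one-variable}
\end{equation}
Keep the term $m=\frac12$ and use convexity of $s^{\kappa-1}$ for the others. The first factor is then at most $k^\kappa-1+\kappa2^{1-\kappa}\leq k^\kappa$. If $\beta\leq1$, the integral is at most $k^\beta$, and \eqref{eq:one-variable} follows.

Suppose that $\beta>1$. Then $\kappa<1/(p-1)$. Together with $\kappa\leq1-2/p$, this gives $\kappa<1/2$, so $\kappa2^{1-\kappa}<3/4$. Since $\beta<2$, the integral is at most $(k^2+\frac1{12})^{\beta/2}$. The left side of \eqref{eq:one-variable} is thus at most
\[
k^q\Bigl(1-\frac1{4k^\kappa}\Bigr)\Bigl(1+\frac1{12k^2}\Bigr)<k^q.
\]

\subsection{A pointwise criterion}

In the other three cases $2\leq p<d$. By \eqref{eq:Wc}, the inequality $W_c(x)\geq\kappa^p|x|_q^{-p}$ is equivalent to
\begin{equation}
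\frac\nu\kappa\bigl(c-\Theta(x)\bigr)\geq R_c(n(x)),
\qquad
R_c(n)=(n+c)\Bigl[\Bigl(1+\frac cn\Bigr)^{p-1}-1\Bigr].
\label{eq:criterion}
\end{equation}
With $\xi=c/n$, we have $R_c=c(1+\xi)\,((1+\xi)^{p-1}-1)/\xi$. As $p\geq2$, this shows that $R_c$ decreases in $n$.

If $x$ has at most $z$ zero coordinates, Proposition~\ref{prop:weight} gives
\[
\Theta(x)\leq\Theta_z:=z2^{-q}+(d-z)\frac{q-1}4.
\]
Since $\Theta_z$ is convex in $q$, an affine upper bound for it need only be checked at the endpoints of the range of $q$.

\subsection{The case $d=3$, $2\leq p<3$}

Take $c=2$ and $U=\Z^3$, and put $t=p-2\in[0,1)$. Checking at $q=3/2$ and $q=2$ gives $\Theta_2\leq\frac34+\frac{2-q}6\leq\frac34+\frac t6$. Also
\[
\frac\nu\kappa=\frac{5+4t}{1-t}\geq5+9t+9t^2.
\]
For $x\neq0$, the left side of \eqref{eq:criterion} is therefore at least
\[
(5+9t+9t^2)\Bigl(\frac54-\frac t6\Bigr)\geq6.25+10.4t+8.25t^2.
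\]
The exponential series gives $3^t\leq1+t\log3+(2-\log3)t^2\leq1+1.1t+0.9t^2$. Hence the right side of \eqref{eq:criterion} is at most
\[
R_2(1)=9\cdot3^t-3\leq6+9.9t+8.1t^2.
\]
So \eqref{eq:criterion} holds for all $x\neq0$. Since $\Theta(0)<2$, we also have $W_2(0)>0$. This proves \eqref{eq:main} with no condition on $u(0)$.

\subsection{The case $d=4$, $2\leq p<4$}

The edges at the origin contribute $\sum_{|x|_1=1}|u(x)|^p$ to $\E(u)$. Since $\kappa\leq1$, this covers the terms of \eqref{eq:main} with $|x|_1=1$.

For the other terms, take $c=3$ and $U=\{|x|_1\geq2\}$. At a point with $|x|_1=2$ we delete the incoming edges, whose values $m_e$ sum to at least one. This increases the weight by at least $\kappa^{p-1}N^{1-p}$. It therefore adds $N/\kappa\geq5/\kappa$ to the left side of \eqref{eq:criterion}.

Put $t=p-2$ and $\tau=2t/(2-t)\geq0$. Then
\[
\frac1\kappa=1+\tau,\qquad\frac\nu\kappa=3+4\tau,\qquad2-q=\frac{2\tau}{2+3\tau}.
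\]
For $1\leq\rho\leq e$, the exponential series and $k!\geq2^{k-1}$ give $\rho^t\leq1+\tau\log\rho$. Consequently, for $n\geq2$,
\[
R_3(n)\leq(n+3)(\rho-1+\tau\rho\log\rho),\qquad\rho=1+\frac3n.
\]
Checking at $q=4/3$ and $q=2$ gives
\[
\Theta_1\leq1-\frac{2-q}2,\qquad\Theta_2\leq1,\qquad\Theta_3\leq1.28.
\]
These estimates yield the following bounds for the two sides of \eqref{eq:criterion}. Here $z$ is the number of zero coordinates, and the first row includes the extra term $5/\kappa$.
\[
\begin{array}{l|c|c|c}
\text{vertices}&n(x)\geq&\text{left side}\geq&\text{right side}\leq\\ \hline
|x|_1=2&2&10.16+11.88\tau&7.5+11.46\tau\\
|x|_1\geq3,\ z\leq1&3&6+9\tau&6+8.32\tau\\
|x|_1\geq3,\ z=2&2^q+1>7/2&6+8\tau&5.58+7.48\tau\\
|x|_1\geq3,\ z=3&3^q>17/4&5.16+6.88\tau&5.12+6.61\tau
\end{array}
\]
The criterion holds in every row, and \eqref{eq:main} follows.

\subsection{The case $d\geq5$, $d-1\leq p<d$}

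Now $p\geq4$ and $\kappa\leq1/p$. Let
\[
n_*=\frac{2p^2}5,\qquad M=\lfloor n_*^{1/q}\rfloor,\qquad K=\{|x|_\infty\leq M\}.
\]
Since $\E(u)\geq\E(u;K)+\E(u;K^c)$, we can treat the two regions separately.

On the outer set $K^c$ we have $n(x)>n_*$, and we take $c=p$. Checking at $q=1$ and $q=2$ gives $\Theta_{d-1}\leq(d-1)/2\leq p/2$. Also $\nu/\kappa=p/\kappa+p-1$. So the left side of \eqref{eq:criterion} is at least $p(p^2+p-1)/2$.

For the right side we use
\[
\Bigl(1+\frac5{2p}\Bigr)^p\leq\frac{5p+9}4\qquad(p\geq4).
\]
This holds at $p=4$. It persists because, with $\xi=5/(2p)$, the logarithmic derivatives of the two sides satisfy
\[
\log(1+\xi)-\frac\xi{1+\xi}\leq\frac{\xi^2}{2(1+\xi)}=\frac{25}{4p(2p+5)}\leq\frac5{5p+9}.
\]
Thus $R_p(n_*)=n_*((1+\xi)^p-1)-p\leq p(p^2+p-2)/2$, and \eqref{eq:criterion} holds on $K^c$.

On $K$ we apply Proposition~\ref{prop:ray} with $\beta=q$ and $b_m=M^{q-1}m^{-q}$. Since $d-1-p\leq0$, the integrand in \eqref{eq:ray-condition} is at most $m^{-p}$, so the hypothesis is satisfied.

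The function $p\mapsto n_*^{1/p}$ increases up to $p=e\sqrt{5/2}$ and then decreases. Its maximum is less than $8/5$, and it exceeds $1.49$ on $[4,8]$. In particular $M^{q-1}\leq n_*^{1/p}\leq8/5$. By convexity,
\[
\sum_{m<M}m^{-q}\leq2^q+\int_1^Ms^{-q}\dd s\leq2^q+\frac38(p-1)\leq2^{q-1}\,\frac{3p}4.
\]
The last step uses $p\geq4$ and $2^{1-q}(p-1)\leq p-\frac32$, which follows from $2^{1-q}\leq1-\frac{q-1}2$. Convexity in $q\in[1,2]$ also gives
\[
\int_{k-1/2}^{k+1/2}(s/k)^q\dd s\leq1+\frac{q-1}{12}\leq e^{(q-1)/12}.
\]
Hence $\varphi(k)\leq\Lambda^{q-1}k^q$, where $\Lambda=2Me^{1/12}(3p/4)^{p-1}$. The weight in Proposition~\ref{prop:ray} is therefore at least $\Lambda^{-1}|x|_q^{-p}$. Finally,
\[
\kappa^p\Lambda\leq g(p)\,n_*^{-1/p},\qquad g(p)=\frac45e^{1/12}\,p\Bigl(\frac34\Bigr)^{p-1}.
\]
The function $g$ decreases on $[4,\infty)$, with $g(4)<1.47$ and $g(8)<1$. So $\kappa^p\Lambda<1$ both for $4\leq p\leq8$ and for $p\geq8$. This completes the proof of Theorem~\ref{thm:main}. \qed

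\section{Proof of Theorem~\ref{thm:threshold}}
\label{sec:threshold}

In this section $\varepsilon$ is fixed and $d\to\infty$. All error terms are uniform in $p$ over the range under discussion. We write $S_r=\{x\in\Z^d:|x|_1=r\}$.

By Theorem~\ref{thm:main}, in proving \eqref{eq:threshold-equal} we may assume $p<d$. Then, for large $d$,
\begin{equation}
0<\kappa\leq\frac{\log4-\varepsilon/2}{\log d},\qquad p=\frac d{1+\kappa}.
\label{eq:small-kappa}
\end{equation}
Let $r_0=\lfloor d^{3/2}\rfloor$ and $K=\{|x|_1\leq r_0\}$. Again we treat $K^c$ and $K$ separately.

\subsection{The exterior estimate}

The weight $W_c$ loses too much at points with many zero coordinates, so we modify it. Put $a=d^{-1/2}$ and
\[
N(x)=\sum_{j=1}^d(|x_j|+2a)^q,\qquad\mu_e=m_e+a,\qquad G_e=(m_e+2a)^{q-1}.
\]
Condition \eqref{eq:edge-condition} follows from \eqref{eq:midpoint}.

Fix $x\in K^c$ with $z$ zero coordinates, and let $\sigma=\sum_j(|x_j|+1)^{q-1}\geq d$. We have
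\[
\sum_{e\ni x}\pm\mu_e=d+2az,\qquad\mu_eG_e=(m_e+2a)^q-aG_e.
\]
The bound for $\theta$ and the inequality $\frac12+2a\leq1$ give
\[
\frac12\sum_{e\ni x}(m_e+2a)^q\leq N+z+\frac{d(q-1)}4\leq N+z+1.
\]
An edge at $x$ in direction $j$ has $m_e\geq(|x_j|+1)/4$. As $q\leq3/2$, this gives $\frac12\sum_{e\ni x}G_e\geq\sigma/2$. Since $a\sigma\geq4$, we conclude that
\[
\frac12\sum_{e\ni x}\mu_eG_e\leq N+z-\frac{a\sigma}4.
\]
Now $N\geq n\geq|x|_1\geq d^{3/2}$, so $\nu z/N\leq az$. Using also $\nu\geq p$, we obtain from \eqref{eq:W}
\begin{equation}
W(x)\geq\frac{\kappa^p}{N^{p-1}}\Bigl(1+\frac{pa\sigma}{4\kappa N}\Bigr).
\label{eq:corrected}
\end{equation}

Put $\eta=pa\sigma/n$. By H\"older's inequality, $\sigma\leq d+d^{1/q}n^{1/p}\leq2d^{1/q}n^{1/p}$. Hence $\sigma/n\leq2d^{-1/(2q)}\leq3a$, and so $\eta\leq3$. Moreover $N-n\leq2aq\sigma$, which gives $N\leq2n$ and $(N/n)^{p-1}\leq e^{2\eta}$. Thus \eqref{eq:corrected} implies
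\[
W(x)\geq\frac{\kappa^p}{n^{p-1}}\,e^{-2\eta}\Bigl(1+\frac\eta{8\kappa}\Bigr).
\]
By \eqref{eq:small-kappa}, $1/(8\kappa)\geq(e^6-1)/3$ for large $d$. Convexity of $e^{2\eta}$ on $[0,3]$ then gives $W(x)\geq\kappa^p|x|_q^{-p}$ on $K^c$.

\subsection{The interior estimate}

Let $u\in\mathcal D_0(\Z^d)$ satisfy $\E(u;K)\leq1$. By homogeneity, it is enough to prove
\begin{equation}
\kappa^p\sum_{x\in K\setminus\{0\}}\frac{|u(x)|^p}{|x|_q^p}\leq1.
\label{eq:interior}
\end{equation}
Let $U_r$ be the $\ell^p$ norm of $u$ on $S_r$. For $r\leq d$ we have $|u|\leq r$ on $S_r$ and $|S_r|\leq2^d\binom{r+d-1}{d-1}\leq8^d$. Hence $U_r\leq64r$.

For $x\in S_r$, let $I(x)$ be the sum of $m_e$ over the incoming edges. Then $r-d/2\leq I(x)\leq r$, and the sum over the outgoing edges is $I(x)+d$. Put
\[
A_r=\Bigl(\sum_{x\in S_r}I(x)|u(x)|^p\Bigr)^{1/p}.
\]
Then $A_d=O(d)$, and $U_r\leq A_r$ for $r\geq d$. Minkowski's inequality on the edges between $S_r$ and $S_{r+1}$, with weights $m_e$, gives
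\begin{equation}
A_{r+1}\leq\Bigl(\frac{r+d/2}{r-d/2}\Bigr)^{1/p}A_r+r_0^{1/p}
\qquad(d\leq r<r_0).
\label{eq:recursion}
\end{equation}
For $i\geq d$ we have $\log\frac{i+d/2}{i-d/2}\leq\frac di+(\frac d{2i})^3$. Summing, and using $d/p=1+\kappa$ and $1/j\leq d^2/j^2$, we get
\[
\prod_{i=j}^{r-1}\Bigl(\frac{i+d/2}{i-d/2}\Bigr)^{1/p}
\leq\Bigl(\frac rj\Bigr)^{1+\kappa}\Bigl(1+O\Bigl(\frac{d^2}{j^2}\Bigr)\Bigr)
\qquad(d\leq j\leq r\leq r_0).
\]
By \eqref{eq:small-kappa}, $(r/d)^\kappa\leq d^{\kappa/2}\leq2e^{-\varepsilon/4}$. This is where the constant $\log4$ enters. Iterating \eqref{eq:recursion} now gives
\begin{align*}
A_r&\leq O(r)+r_0^{1/p}\sum_{j=d+1}^r\Bigl(\frac rj\Bigr)^{1+\kappa}\Bigl(1+O\Bigl(\frac{d^2}{j^2}\Bigr)\Bigr)\\
&\leq O(r)+r_0^{1/p}\,\frac r\kappa\Bigl(\Bigl(\frac rd\Bigr)^\kappa-1\Bigr).
\end{align*}
Here $\kappa\to0$, $r_0^{1/p}\to1$ and $2e^{-\varepsilon/4}-1<1$. So there is $\vartheta=\vartheta(\varepsilon)<1$ such that $\kappa U_r/r\leq\vartheta$ for all $1\leq r\leq r_0$ and all large $d$.

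Since $|x|_1\leq d^{1/p}|x|_q$, the left side of \eqref{eq:interior} is at most $d\,r_0\vartheta^p$, which tends to zero. Together with the exterior estimate and Proposition~\ref{prop:sharp}, this proves \eqref{eq:threshold-equal}.

\subsection{The strict inequality}

First let $1<p\leq4/3$. The indicator of $\{|x|_\infty=1\}$ gives
\[
\lambda_{d,p}\leq\frac{2d\,3^{d-1}+2d}{(3^d-1)d^{1-p}}=\Bigl(\frac23+o(1)\Bigr)d^p.
\]
This is less than $C_{d,p}=(p^{-p}+o(1))d^p$, because $p^{-p}\geq(3/4)^{4/3}>0.68$.

Next let $4/3\leq p\leq d/3$. The indicator of $\{e_1\}$ gives $\lambda_{d,p}\leq2d$. The function $\log C_{d,p}=p\log(d/p-1)$ is concave in $p$, and for large $d$ it exceeds $\log(2d)$ at both endpoints. So $\lambda_{d,p}<C_{d,p}$ here as well.

In the rest of the range of \eqref{eq:threshold-strict}, we have
\[
\frac d3\leq p<d,\qquad\frac{\log4+\varepsilon}{\log d}\leq\kappa\leq2.
\]
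We use test functions $u(x)=f(|x|_1)$. If $\omega_i$ is the number of edges between $S_i$ and $S_{i+1}$, then
\[
\E(u)=\sum_{i\geq0}\omega_i|f(i+1)-f(i)|^p.
\]
Suppose that $f$ changes by one along an interval $J$ of indices, with increments proportional to $\omega_i^{1-q}$. The contribution of $J$ to the energy is then
\begin{equation}
\Bigl(\sum_{i\in J}\omega_i^{1-q}\Bigr)^{1-p}.
\label{eq:capacity}
\end{equation}
For an infinite interval, finite truncations approach the same value.

Write $w_i=2i+1$. By Lemma~\ref{lem:count}, $\omega_i$ is a constant multiple of $w_i^{d-1}\Gamma(w_i)$, where $\Gamma\geq1$ is nonincreasing and satisfies \eqref{eq:Gamma}. With $\alpha=q\kappa\leq3$, this gives
\begin{equation}
\Bigl(\frac{\omega_r}{\omega_i}\Bigr)^{q-1}
=\Bigl(\frac{w_r}{w_i}\Bigr)^{1+\alpha}\Bigl(\frac{\Gamma(w_r)}{\Gamma(w_i)}\Bigr)^{q-1}.
\label{eq:ratio}
\end{equation}
Choose $r=\lfloor d^{3/2}/\log d\rfloor$. Below, $c_1,c_2,c_3$ are positive absolute constants.

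For $i\geq r$, the last factor in \eqref{eq:ratio} is at least one. For $i\geq2r+1$ we have $w_i\geq2w_r$, and \eqref{eq:Gamma} shows that it is at least
\[
\exp\Bigl(\frac{(q-1)s_d}{4w_r^2}\Bigr)\geq1+c_1\frac{\log^2d}d.
\]
Comparison with an integral gives $\sum_{i\geq k}(w_r/w_i)^{1+\alpha}\geq\frac{w_r}{2\alpha}(w_r/w_k)^\alpha$. Using this for $k=r$ and $k=2r+1$, we obtain
\[
\sum_{i\geq r}\Bigl(\frac{\omega_r}{\omega_i}\Bigr)^{q-1}
\geq T:=\frac{w_r}{2\alpha}\Bigl(1+c_2\frac{\log^2d}d\Bigr).
\]

Let $i_0=\lceil d\log d\rceil$. For $i_0\leq i<r$, the last factor in \eqref{eq:ratio} is at least $1-o(1)$, again by \eqref{eq:Gamma}. Since $\log(w_r/w_{i_0})=(\frac12-o(1))\log d$, we get
\begin{align*}
\sum_{i<r}\Bigl(\frac{\omega_r}{\omega_i}\Bigr)^{q-1}
&\geq(1-o(1))\frac{w_r}{2\alpha}\Bigl(\Bigl(\frac{w_r}{w_{i_0}}\Bigr)^\alpha-1\Bigr)\\
&\geq\frac{w_r}{2\alpha}\bigl(2e^{\varepsilon/2}-1-o(1)\bigr)\geq T.
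\end{align*}

Let $f$ increase from $f(0)=0$ to $f(r)=1$ and then decrease to zero, with increments as in \eqref{eq:capacity}. Up to an arbitrarily small truncation error, $\E(u)\leq2\omega_rT^{1-p}$. On the other hand, $|x|_q\leq|x|_1$ gives $\HH(u)\geq|S_r|r^{-p}\geq\omega_r/(2dr^p)$. Since $\alpha^{p-1}\leq e\kappa^{p-1}$, it follows that
\[
\frac{\lambda_{d,p}}{\kappa^p}\leq\frac{4d\,r^pT^{1-p}}{\kappa^p}
\leq\frac{4e\,dr}{\kappa}\exp(-c_3\log^2d)\longrightarrow0.
\]
This proves \eqref{eq:threshold-strict}. \qed

\section{Proof of Proposition~\ref{prop:counter}}
\label{sec:counter}

Let $u$ be the indicator of $\{1\leq|x|_\infty\leq M\}$. Its energy is $2d(2M+1)^{d-1}+2d$ for every $p$. As $p\to1$,
\[
C_{d,p}\HH(u)\longrightarrow(d-1)\sum_{k=1}^M\frac{(2k+1)^d-(2k-1)^d}k.
\]
Write the energy as a telescoping sum over $k$ and expand the powers. This gives
\[
\lim_{p\to1}\bigl(C_{d,p}\HH(u)-\E(u)\bigr)
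=-4d+4\sum_{k=1}^M\sum_{i\text{ odd}}(i-1)\binom di(2k)^{d-1-i}.
\]
For $d\geq3$, the terms with $i=3$ form a divergent series. Fixing $M$ large proves the first assertion.

Now let $d=8$ and $p=3$, so that $C_{8,3}=125/27$ and $|x|_q^{-3}=n(x)^{-2}$. Let $D_i$ be the number of points of $\Z^7$ with $\ell^1$ norm at most $i$, and put $D_{-1}=0$. Counting coordinate by coordinate gives $\omega_r=16D_r$, $|S_r|=D_r+D_{r-1}$, and
\[
\sum_{x\in S_r}n(x)=16\sum_{k=1}^rk^{3/2}(D_{r-k}-D_{r-k-1}).
\]
By Jensen's inequality,
\[
\sum_{x\in S_r}n(x)^{-2}\geq|S_r|^3\Bigl(\sum_{x\in S_r}n(x)\Bigr)^{-2}\geq16h_r,
\]
with $h_r$ as in the following table. The table also specifies the first values of a test function $u(x)=f(|x|_1)$.
\[
\begin{array}{c|ccccccccc}
r&0&1&2&3&4&5&6&7&8\\ \hline
D_r&1&15&113&575&2241&7183&19825&48639&108545\\
h_r&&1&1.8&3.89&8.1&15.7&28&48&\\
f(r)&0&200&102&57&34&22&15&10&7
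\end{array}
\]
The monotonicity in Lemma~\ref{lem:count} and the trapezoidal rule for a convex function give
\[
\sum_{i\geq8}\Bigl(\frac{\omega_8}{\omega_i}\Bigr)^{1/2}
\geq\sum_{i\geq8}\Bigl(\frac{17}{2i+1}\Bigr)^{7/2}>\frac12+\frac{17}5=3.9.
\]
By \eqref{eq:capacity}, we can therefore extend $f$ with finite support so that
\begin{align*}
\frac{\E(u)}{16}&\leq\sum_{r=0}^7D_r|f(r+1)-f(r)|^3+\frac{7^3D_8}{3.9^2}\\
&<49\,538\,625+2\,447\,794<5.2\cdot10^7.
\end{align*}
On the other hand, $\HH(u)/16\geq\sum_{r=1}^7h_rf(r)^3>1.125\cdot10^7$. Hence $\lambda_{8,3}<4.623<125/27$. \qed

\begin{remark}[Further problems]
The statement that $\lambda_{d,p}=C_{d,p}$ for every $p\geq2$ is true for $d\leq4$ by Theorem~\ref{thm:main}. It is false for $d\geq8$ by Proposition~\ref{prop:counter} and \eqref{eq:quadratic}. We have not decided it for $d=5,6,7$, where the range $2<p<d-1$ remains. We also do not know whether equality holds on $\Z^2$ for all $1<p<2$, or which $p$ is the least for which it holds on $\Z^3$.
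\end{remark}

\appendix
\section{Counting edges between spheres}

The recurrence used below is the classical one for the number of lattice points in a cross-polytope; see, for example, \cite{BCKV}.

\begin{lemma}
\label{lem:count}
Let $w=2i+1$. The number of edges between $S_i$ and $S_{i+1}$ in $\Z^d$ is
\[
\omega_i=\frac{2d}{(d-1)!}\,w^{d-1}\Gamma(w),
\]
where $\Gamma\geq1$ is a nonincreasing function on $(0,\infty)$, depending on $d$. With $s_d=\sum_{k=1}^{d-2}k^2$,
\begin{equation}
\frac{s_d}{2w^2}\leq\log\Gamma(w)\leq\frac{s_d}{w^2}\qquad(w\geq2d).
\label{eq:Gamma}
\end{equation}
\end{lemma}

\begin{proof}
Fix $i$, and let $P_k=\sum_j2^j\binom kj\binom ij$ be the number of points of $\Z^k$ with $\ell^1$ norm at most $i$. An edge from $S_i$ to $S_{i+1}$ is determined by its signed direction and its other $d-1$ coordinates. Hence $\omega_i=2dP_{d-1}$.

The generating function $F(t)=\sum_kP_kt^k=(1+t)^i(1-t)^{-i-1}$ satisfies $(1-t^2)F'=(w+t)F$. Therefore $(k+1)P_{k+1}=wP_k+kP_{k-1}$. For $\Gamma_k=k!\,P_kw^{-k}$, this becomes
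\[
\Gamma_0=\Gamma_1=1,\qquad\Gamma_{k+1}=\Gamma_k+\frac{k^2}{w^2}\Gamma_{k-1}.
\]
So $\Gamma=\Gamma_{d-1}$ is a polynomial in $w^{-2}$ with nonnegative coefficients and constant term one.

If $w\geq2d$ and $k\leq d-2$, the recurrence gives $1\leq\Gamma_{k+1}/\Gamma_k\leq1+k^2/w^2\leq5/4$. Inserting this bound into the recurrence gives
\[
\frac{\Gamma_{k+1}}{\Gamma_k}\geq1+\frac{4k^2}{5w^2}\geq\exp\Bigl(\frac{k^2}{2w^2}\Bigr).
\]
Multiplying over $k$ proves \eqref{eq:Gamma}.
\end{proof}

\end{document}
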